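\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thm-num}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[On vectors that are singular for every weight]{\sc On vectors that are singular for every weight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Datta and Tamam: a connected real analytic submanifold of $\R^d$ of dimension at least two, lying in no rational hyperplane, contains uncountably many totally irrational vectors that are singular for all proper weights. The same argument gives their lower bound on the weighted uniform exponent, for all weights at once. We use an explicit product of sets of lacunary series, Dirichlet's theorem, and the fact that a nonzero analytic function of one variable has countably many zeros.
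\end{abstract}

\maketitle

\section{Introduction}

A vector $x\in\R^d$ is \emph{singular} if the constant in Dirichlet's theorem on simultaneous approximation to $x$ can be made arbitrarily small at all large scales. Points of rational affine hyperplanes always have this property. The interesting examples are therefore the \emph{totally irrational} ones, those that avoid every such hyperplane. They were found by Khintchine \cite{Kh} for $d=2$ and by Jarn\'{\i}k \cite{Ja} for all $d\ge 2$.

In the weighted theory each coordinate is approximated at its own rate. By a \emph{proper weight} we mean a vector $w\in(0,1)^d$ whose entries add up to $1$. Given such a $w$, put
\[
\norm{x}_w:=\max_{1\le i\le d}|x_i|^{1/w_i},\qquad x\in\R^d.
\]

\begin{definition}[$w$-singular vectors and uniform exponents]
We say that $x\in\R^d$ is \emph{$w$-singular} if, for each $\delta>0$, the system
\begin{equation}\label{eq: singular}
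\norm{qx-p}_w\le \frac{\delta}{Q},\qquad 0<q\le Q,
\end{equation}
can be solved in $(p,q)\in\Z^d\times\N$ for all large $Q$. The \emph{uniform $w$-exponent} $\hat\sigma_w(x)$ is the supremum of those $\sigma$ for which the same holds with $Q^{-\sigma}$ in place of $\delta/Q$. Thus $x$ is $w$-singular as soon as $\hat\sigma_w(x)>1$.
\end{definition}

The only result from number theory that we need is the following classical one.

\begin{thm-num}[Weighted Dirichlet Theorem]
Let $n\ge1$, let $v_1,\dots,v_n>0$ have sum $1$, let $y\in\R^n$, and let $R\ge1$ be real. Then some $(p,r)\in\Z^n\times\N$ satisfies $1\le r\le R$ and $|ry_j-p_j|<R^{-v_j}$ for all $j$.
\end{thm-num}

This is Minkowski's linear forms theorem \cite[Appendix B]{Ca} for the forms $r$ and $ry_j-p_j$. A nonzero integer solution has $r\neq0$ because $R^{-v_j}\le 1$, and a change of sign makes $r$ positive.

\subsection{Qualitative results: Singular points on manifolds}
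The goal of this note is a simple proof of the main existence theorem of Datta and Tamam.

\begin{theorem}[{\cite[Theorem 1.3]{DT}}]\label{thm: main}
Let $\M\subset\R^d$ be a connected real analytic submanifold of dimension $k\ge2$, and assume that no rational affine hyperplane contains $\M$. Then uncountably many $x\in\M$ are totally irrational and $w$-singular for every proper weight $w$.
\end{theorem}

The proof gives an exponent at no extra cost. For a proper weight $w$ and $2\le k\le d$, let $s_k(w)$ be the sum of the $d-k+1$ largest entries of $w$. Note that
\begin{equation}\label{eq: s}
\max_i w_i\le s_k(w)\le 1-\min_i w_i<1.
\end{equation}

\begin{theorem}\label{thm: exponent}
Let $\M$ be as in Theorem \ref{thm: main}. Every nonempty open subset of $\M$ contains uncountably many totally irrational $x$ such that
\begin{equation}\label{eq: exponent}
\hat\sigma_w(x)\ge \frac1{s_k(w)}\quad\text{for every proper weight }w.
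\end{equation}
\end{theorem}

This is the bound of \cite[Theorem 1.5]{DT}, where the weight is fixed before $x$ is chosen. In \S\ref{sec: smooth} we show that nondegeneracy can take the place of analyticity. The results of \cite{DT} on inheritance and on divergent orbits of cones are separate statements, and we do not discuss them.

\subsection{Earlier proofs and related constructions}
For a single weight, Theorem \ref{thm: main} goes back to Kleinbock and Weiss \cite{KW}. A gap in their argument was repaired by Kleinbock, Moshchevitin and Weiss \cite{KMW}, who found totally irrational points of $\M$ with infinite dual uniform exponent. A streamlined and more general version of that construction is due to Kleinbock, Moshchevitin, Warren and Weiss \cite{KMWW}. Combining it with German's weighted transference theorem \cite{Ge} is the shortest route to Theorem \ref{thm: main} that we know of in the literature. The proof in \cite{DT} goes instead through Dani's correspondence, Mahler's criterion, a decomposition of semianalytic sets, and an abstract theorem on divergent orbits.

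All these proofs rest on a form of Khintchine's induction. One builds nested open subsets of $\M$ which follow some rational hyperplanes closely while eventually leaving each of them. Singularity and total irrationality are obtained together, and for this one has to verify density and transversality properties of the hyperplane sections of $\M$.

We treat the two requirements separately. First we write down a \emph{product} set, depending only on $k$ and $d$, all of whose points are singular for all proper weights (Proposition \ref{prop: product}). Since it is a product, the $k$ free coordinates of a point of $\M$ can then be chosen one after another, and total irrationality forbids only countably many values each time (Lemma \ref{lem: avoid}). No nested sets, transference, dynamics or geometry of hyperplane sections are involved.

Most of the ingredients have appeared before. Passing back and forth between rational subspaces is Khintchine's idea, and \cite{KW,KMW,DT} do this with subspaces parallel to the coordinate axes. Erd\H{o}s \cite{Er} distributed digits alternately between two numbers in order to write a real number as a sum of two Liouville numbers. The closest construction to ours is that of Schleischitz \cite{Sch1,Sch2}, who prescribes uniform approximation in $\R^d$ by splitting a lacunary series among the coordinates according to residue classes. Sets of singular vectors in fractals are obtained by freezing some digits and leaving the others free in \cite{Sch3,KP}; see also \cite{Pa} for explicit Cantor sets in $\R^d$ for a fixed weight. Our use of Dirichlet's theorem with renormalized weights follows \cite[Lemma 3.3]{DT}, which treats points with some rational coordinates. What we add is the observation that interlaced series with free digits form a product set, and that this alone is enough to handle an arbitrary analytic manifold.

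\section{Notation and preliminary results}

Throughout, $2\le k\le d$. A \emph{box} is a product of nonempty open intervals.

\subsection{Real analytic manifolds}\label{sec: analytic}
We use two textbook facts about a $k$-dimensional real analytic submanifold $\M\subset\R^d$. By the inverse function theorem, near any of its points and after a permutation of the coordinates, $\M$ is the image of a real analytic map
\begin{equation}\label{eq: graph}
g:U\to\R^d,\qquad g(u)=(u,f(u)),
\end{equation}
where $U\subset\R^k$ is a box (if $k=d$, then $g(u)=u$). By the identity theorem, if $\M$ is connected, an analytic function that vanishes on a nonempty open subset of $\M$ vanishes on all of $\M$.

\begin{lemma}\label{lem: avoid}
Let $\mathcal F$ be a countable family of real analytic functions on a box $U_1\times\dots\times U_n$, none of them identically zero. Let $A_i\subset U_i$ be uncountable sets. Then there are uncountably many $u\in A_1\times\dots\times A_n$ such that $F(u)\ne0$ for all $F\in\mathcal F$.
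\end{lemma}

\begin{proof}
If $n=1$, the zeros of each $F$ are isolated, so only countably many points are excluded. Let $n>1$. For each $F$ choose $z_F\in U_2\times\dots\times U_n$ such that $F(\,\cdot\,,z_F)$ is not identically zero. By the case $n=1$, uncountably many $u_1\in A_1$ satisfy $F(u_1,z_F)\ne0$ for all $F$. For any such $u_1$, none of the functions $F(u_1,\,\cdot\,)$ is identically zero, and induction on $n$ supplies $u_2,\dots,u_n$.
\end{proof}

\subsection{Interlaced lacunary series}\label{sec: series}
Put $b_\ell:=2^{\ell!}$, and for $1\le i\le k$ let
\begin{equation}\label{eq: Ci}
C_i:=\Big\{a+\sum_{\ell\in E}\frac1{b_\ell}\ :\ a\in\Z[\tfrac12],\ E\subset\{i,\,i+k,\,i+2k,\dots\}\Big\}.
\end{equation}
Since $1/b_\ell>\sum_{j>\ell}1/b_j$, distinct sets $E$ give distinct sums, so $C_i$ is uncountable. It is also invariant under dyadic translations, and countably many dyadic translates of any nonempty open interval cover $\R$. Hence \emph{$C_i$ has uncountably many points in every nonempty open interval}.

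\section{A product set of singular vectors}

At any given scale, all but one of the numbers $x_1\in C_1,\dots,x_k\in C_k$ look like rationals with a very small common denominator. Dirichlet's theorem then has only $d-k+1$ coordinates to take care of.

\begin{proposition}\label{prop: product}
Every $x\in C_1\times\dots\times C_k\times\R^{d-k}$ satisfies \eqref{eq: exponent}.
\end{proposition}

\begin{proof}
For $i\le k$ write $x_i=a_i+\sum_{\ell\in E_i}1/b_\ell$ as in \eqref{eq: Ci}. Given a large $Q$, define $m$ by
\[
b_{m+1}\le 2Q^2<b_{m+2},
\]
and put $b:=b_m$. As $Q\to\infty$ we have $m\to\infty$ and
\begin{equation}\label{eq: b small}
b\le(2Q^2)^{1/(m+1)}=Q^{o(1)}.
\end{equation}
So we may assume that $R:=Q/b\ge1$ and that all the $ba_i$ are integers.

Let $I$ consist of the $k-1$ indices $i\in\{1,\dots,k\}$ with $i\not\equiv m+1\pmod k$. For $i\in I$ we have $m+1\notin E_i$. Truncating the series after $\ell=m$ therefore gives an integer $c_i$ with
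\begin{equation}\label{eq: truncation}
\Big|x_i-\frac{c_i}{b}\Big|\le\sum_{\ell\ge m+2}\frac1{b_\ell}\le\frac2{b_{m+2}}<\frac1{Q^2}.
\end{equation}

Now let $w$ be a proper weight and $s:=s_k(w)$. The set $J:=\{1,\dots,d\}\setminus I$ has $d-k+1$ elements, so $t:=\sum_{j\in J}w_j\le s$. Apply the Weighted Dirichlet Theorem to the numbers $bx_j$ with the weights $w_j/t$, $j\in J$. We get integers $1\le r\le R$ and $p_j$ such that $q:=rb\le Q$ satisfies
\[
|qx_j-p_j|<R^{-w_j/t}\le R^{-w_j/s},\qquad j\in J.
\]
For $i\in I$ put $p_i:=rc_i$. By \eqref{eq: truncation}, and since $w_i\le s$,
\[
|qx_i-p_i|<\frac q{Q^2}\le\frac1R\le R^{-w_i/s},\qquad i\in I.
\]
Altogether,
\begin{equation}\label{eq: final}
\norm{qx-p}_w<(b/Q)^{1/s},\qquad 0<q\le Q.
\end{equation}
In view of \eqref{eq: b small}, this gives $\hat\sigma_w(x)\ge1/s$.
\end{proof}

\section{Existence of totally irrational singular points}

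\subsection{Proof of Theorems \ref{thm: main} and \ref{thm: exponent}}
Both statements are unaffected by a permutation of the coordinates. So we may assume that the given open subset of $\M$ contains an open piece $g(U)$ of $\M$, with $g$ as in \eqref{eq: graph} and $U=U_1\times\dots\times U_k$.

Let $\mathcal F$ be the countable family of functions $h\circ g$, where $h$ is a nonconstant affine function on $\R^d$ with rational coefficients. None of them is identically zero, for otherwise the identity theorem would put $\M$ inside the rational hyperplane $\{h=0\}$. Lemma \ref{lem: avoid}, with $A_i:=C_i\cap U_i$, gives uncountably many $u\in A_1\times\dots\times A_k$ for which $g(u)$ is totally irrational. These points $g(u)$ are distinct and lie in $C_1\times\dots\times C_k\times\R^{d-k}$, so they satisfy \eqref{eq: exponent} by Proposition \ref{prop: product}. This proves Theorem \ref{thm: exponent}. By \eqref{eq: s} we have $1/s_k(w)>1$, so the same points are $w$-singular for every proper weight $w$, which proves Theorem \ref{thm: main}. \qed

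\begin{remark}
The argument gives a little more.
\begin{itemize}
\item In \eqref{eq: final}, neither $b$ nor the threshold for $Q$ depends on $w$. Let $W$ be a set of weights all of whose entries are at least some $\eta>0$. Then $s_k(w)\le1-\eta$ on $W$, so for each $\delta$ one threshold for $Q$ in \eqref{eq: singular} serves all $w\in W$. In the language of \cite{DT}, our points are $W$-singular for every such $W$.
\item Let $1\le\varphi(Q)\le Q$ tend to infinity, however slowly. Replace $2^{\ell!}$ by powers of two with $b_{\ell+1}\ge4b_\ell$, growing so fast that $2Q^2\ge b_{\ell+1}$ implies $\varphi(Q)\ge b_\ell$. Then $b\le\varphi(Q)$ in \eqref{eq: final}. For equal weights this is the rate for column vectors obtained by transference in \cite{KMWW}.
\end{itemize}
\end{remark}

\subsection{A variant for nondegenerate manifolds}\label{sec: smooth}
This subsection is not needed for the theorems above. It shows that the product structure is also enough in the smooth setting, with Baire's theorem in place of Lemma \ref{lem: avoid}.

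\begin{proposition}
Let $U\subset\R^k$ be a box, and let $g(u)=(u,f(u))$ be a $C^n$ map from $U$ to an affine subspace $\mathcal L\subset\R^d$ which lies in no rational hyperplane. Assume that at each point of $U$ the partial derivatives of $g$ of orders $1,\dots,n$ span the linear part of $\mathcal L$. Then $g(U)$ contains uncountably many totally irrational vectors satisfying \eqref{eq: exponent}.
\end{proposition}

\begin{proof}
Write $U=U_1\times\dots\times U_k$. In \eqref{eq: Ci}, fix $a\in U_i$ and allow only indices $\ell\ge N$. For large $N$ this defines a Cantor set $K_i\subset C_i\cap U_i$. Put $K:=K_1\times\dots\times K_k$.

Let $h$ be a nonconstant rational affine function, and suppose that $h\circ g$ vanishes on $K\cap B\neq\emptyset$ for some box $B\subset U$. Each point of $K\cap B$ is a limit of other points of $K\cap B$ along every coordinate direction. Taking difference quotients repeatedly, we see that all partial derivatives of $h\circ g$ of order at most $n$ vanish on $K\cap B$. By the spanning assumption $h$ vanishes on $\mathcal L$, a contradiction.

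So each $h\circ g$ has a closed and nowhere dense zero set in $K$. Single points are nowhere dense in $K$ as well. By Baire's theorem, uncountably many $u\in K$ avoid all these zero sets, and Proposition \ref{prop: product} applies to the points $g(u)$.
\end{proof}

\end{document}
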